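\documentclass[aps,prd,floats,nofootinbib,twocolumn]{revtex4}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact Flavorspin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Flavorspin, all quarks are triplets of one $SU(2)$ flavor group, and the Yukawa matrices are built from a real quintet and a real triplet spurion. We solve analytically the problem of obtaining these spurions from the data. The original linear ansatz cannot reproduce the measured masses and mixings, whatever its phases. One term quadratic in the triplet changes this completely: Hermitian Yukawa matrices with ten real parameters then reproduce \emph{any} six masses and \emph{any} CKM matrix exactly, with the spurions fixed by one equation in one unknown. If the quintet is absent from the up sector, nine parameters remain and the spurions are known in closed form. The ten observables then obey an exact sum rule. For one of four sign choices it gives $|V_{ub}|=(3.77\pm0.06)\times10^{-3}$, to be compared with the measured $(3.70\pm0.08)\times10^{-3}$.
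\end{abstract}

\maketitle

\section{Introduction}

The quark sector of the Standard Model (SM) has ten flavor observables: six masses, three mixing angles and one phase. They are all encoded in
\be
\mathcal{L}_{Yuk}=-\overline{Q}_LY_UU_R\widetilde H-\overline{Q}_LY_DD_RH+\textrm{h.c.}
\ee
Without these terms the theory has a $U(3)^3$ flavor symmetry. One may instead regard a subgroup as fundamental, and construct $Y_U$ and $Y_D$ from a few spurions of that subgroup. In this letter we determine exactly what can be obtained when the subgroup is a vectorial $SU(2)$ under which all quarks are triplets.

Horizontal $SU(2)$ symmetries go back to \cite{yanagida,wilczekzee}; see \cite{reig} for a more recent model. Berryman and Hern\'andez \cite{BH1} introduced Flavorspin, in which both Yukawa matrices are linear in the same two real spurions. Without $CP$ violation this has nine parameters, and they solved numerically for them. They found no solution at the measured angles. They did find solutions after raising $\theta_{13}$ from $0.2^\circ$ to $0.5^\circ$, and argued that a small extra phase then gives a good approximation to the SM. In a sequel \cite{BH2} they added the square of the triplet spurion to both sectors, allowed complex coefficients, and studied this larger family perturbatively and numerically.

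We go beyond these works in three ways. We prove that the linear ansatz is excluded for all values of its phases. We prove that a ten-parameter Hermitian subfamily of the ansatz of \cite{BH2} reproduces arbitrary quark data. Finally, we solve a nine-parameter limit in closed form. It has as many parameters as the $CP$-conserving scenario of \cite{BH1}, but it describes all ten observables. No numerical fit is used.

\section{Flavorspin}

The flavor group acts on $Q_L$, $U_R$ and $D_R$ by one orthogonal matrix $\mathcal O$. The spurions are a real symmetric traceless matrix $Y_5$ and a real antisymmetric matrix $Y_3$, with $Y_{5,3}\to\mathcal OY_{5,3}\mathcal O^T$.

Our inputs are the running parameters at $M_Z$ of \cite{AHS}, listed in Tab.~\ref{tab:data}. We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$ in the standard parametrization of the CKM matrix $V$.

\begin{table}[b]
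\begin{tabular}{c|c||c|c}
$y_u$ & $7.04(15)\times10^{-6}$ & $y_d$ & $1.54(2)\times10^{-5}$\\
$y_c$ & $3.56(6)\times10^{-3}$ & $y_s$ & $3.06(4)\times10^{-4}$\\
$y_t$ & $0.967(4)$ & $y_b$ & $1.630(9)\times10^{-2}$\\
\hline
$s_{12}$ & $0.2251(8)$ & $s_{13}$ & $3.70(8)\times10^{-3}$\\
$s_{23}$ & $0.04193(41)$ & $\delta$ & $1.139(23)$
\end{tabular}
\caption{Quark observables at $M_Z$ \cite{AHS}.\label{tab:data}}
\end{table}

\subsection{Linear Scenario}

The most general linear ansatz is
\be
Y_X=a_XY_5+b_XY_3+c_X\id\,,\qquad X=U,D\,, \label{linear}
\ee
with six complex coefficients. It contains both the $CP$-conserving and the $CP$-violating scenarios of \cite{BH1}. After removing redundancies it has 13 real parameters, so counting alone suggests that a fit should exist.

Set $v=|V_{cb}|$ and consider the region
\be
\begin{gathered}
0<v\le0.05\,,\qquad 0.43\,v\le \frac{y_s}{y_b}\le0.48\,v\,,\\
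\frac{y_c}{y_t}\le0.21\,\frac{y_s}{y_b}\,,\quad \frac{y_d}{y_s}\le0.055\,,\quad \frac{y_u}{y_c}\le0.003\,,\\
|V_{us}|\le0.228\,,\qquad |V_{ub}|\le0.1\,v\,,\\
0.195\,v\le|V_{td}|\le0.215\,v\,.
\end{gathered}\label{box}
\ee
The data lie inside it. Tab.~\ref{tab:data} gives $y_s/y_b=0.448\,v$, $y_c/y_t=0.196\,y_s/y_b$, $|V_{ub}|=0.088\,v$ and $|V_{td}|=0.205\,v$.

SM running does not take them out. To a good approximation it multiplies $y_s/y_b$, $v$, $|V_{ub}|$ and $|V_{td}|$ by a common factor $\chi\ge1$, divides $y_c/y_t$ by $\chi$, and leaves the other quantities fixed \cite{OP}. Up to $10^{16}$~GeV one has $\chi\lesssim1.15$.

\medskip\noindent
\textbf{Result 1.} \emph{No Yukawa matrices of the form (\ref{linear}) have observables in the region (\ref{box}).}
\medskip

The proof is in the Appendix, and the idea is as follows. A flavor rotation removes the $13$ and $31$ entries of both matrices. The measured $|V_{td}|$ then requires a sizable $12$ entry in $Y_D$. Eq.~(\ref{linear}) ties this entry to entries of $Y_U$ of relative size $y_c/y_t$, which are too small. The only escape is for the top quark to be almost aligned with an eigenvector of $Y_5$. In that case the strange quark comes out too light.

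The benchmark of \cite{BH1} lies outside (\ref{box}): its $CP$-conserving angles give $|V_{td}|\simeq9\times10^{-4}$, a tenth of the measured value. A related failure was found numerically in $SO(10)$ with $\mathbf{10}\oplus\mathbf{120}$ scalars \cite{LKG}. There the singlet term is absent and the charged leptons are also fitted.

\subsection{Ten-Parameter Scenario}

A nonlinear term is therefore necessary. We now show that one is sufficient.

Take $Y_5$ to be $CP$-even and $Y_3$ to be $CP$-odd, as in \cite{CK}, and let $Y_3$ be the only source of $CP$ violation. Odd powers of $Y_3$ then have imaginary coefficients. Keeping the term $Y_3^2$ of \cite{BH2} in one sector only, we have
\be
\begin{aligned}
Y_D&=Y_5+i\beta_dY_3+c_d\id\,,\\
Y_U&=\kappa Y_5+i\beta_uY_3+\gamma Y_3^2+c_u\id\,,
\end{aligned}\label{ten}
\ee
with real coefficients. Both matrices are Hermitian. We normalize $Y_3$ and rotate it to
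\be
Y_3=\begin{pmatrix}0&0&0\\0&0&-1\\0&1&0\end{pmatrix}. \label{Y3}
\ee
The remaining rotation about the first axis leaves four parameters in $Y_5$. With the six coefficients, the total is ten.

\medskip\noindent
\textbf{Result 2.} \emph{Any six quark masses and any CKM matrix are reproduced exactly by Eq.~(\ref{ten}), or by Eq.~(\ref{ten}) with $U$ and $D$ exchanged. The signs of the six eigenvalues can be prescribed freely.}
\medskip

Choose signs $\sigma_q=\pm1$ and define
\be
\begin{aligned}
H_U&=\textrm{diag}(\sigma_uy_u,\sigma_cy_c,\sigma_ty_t)\,,\\
H_D&=V\,\textrm{diag}(\sigma_dy_d,\sigma_sy_s,\sigma_by_b)\,V^\dagger\,.
\end{aligned}
\ee
A common unitary rotation of $Q_L$, $U_R$ and $D_R$ does not change the observables. It is thus enough to find a basis in which $H_U$ and $H_D$ take the form (\ref{ten}).

\emph{Reduction to one equation.} Suppose that, for some real $\kappa$, an orthonormal eigenframe $\ket+,\ket0,\ket-$ of $H_U-\kappa H_D$ satisfies
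\be
|\bra0H_D\ket+|=|\bra0H_D\ket-|\,. \label{master}
\ee
Rephase $\ket\pm$ so that both matrix elements equal the same $g\ge0$, and use the basis
\be
e_1=\ket0\,,\quad e_2=\frac{\ket++\ket-}{\sqrt2}\,,\quad e_3=\frac{\ket+-\ket-}{i\sqrt2}\,.
\ee
In this basis $\ket+\bra+-\ket-\bra-=iY_3$, with $Y_3$ as in Eq.~(\ref{Y3}). Direct evaluation gives
\be
H_D=\begin{pmatrix}h_0&\sqrt2g&0\\ \sqrt2g&h+\textrm{Re}\,w&\textrm{Im}\,w\\0&\textrm{Im}\,w&h-\textrm{Re}\,w\end{pmatrix}+i\beta_dY_3\,, \label{explicit}
\ee
where
\be
\begin{gathered}
h_0=\bra0H_D\ket0\,,\qquad w=\bra-H_D\ket+\,,\\
h\pm\beta_d=\bra\pm H_D\ket\pm\,.
\end{gathered}
\ee
The first matrix in Eq.~(\ref{explicit}) is real and symmetric, and it defines $Y_5+c_d\id$. If $n_+,n_0,n_-$ are the eigenvalues of $H_U-\kappa H_D$, then
\be
\begin{aligned}
H_U={}&\kappa H_D+n_0\id+\frac{n_+-n_-}{2}\,iY_3\\
&+\Big(n_0-\frac{n_++n_-}{2}\Big)Y_3^2\,.
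\end{aligned}\label{explicitU}
\ee
This is Eq.~(\ref{ten}).

Conversely, suppose Eq.~(\ref{ten}) holds. The eigenframe of $Y_3$ diagonalizes $Y_U-\kappa Y_D$, and the reality of $Y_5$ implies Eq.~(\ref{master}). Hence Eq.~(\ref{master}), with $\ket0$ any one of the three eigenvectors, gives all solutions.

\emph{Existence of a root.} Assume first that the masses in each sector are distinct and that the Jarlskog invariant is nonzero. Then $\det[H_U,H_D]\neq0$ \cite{jarlskog}. Define
\be
\begin{aligned}
\mathcal N(\vartheta)&=\cos\vartheta\,H_U-\sin\vartheta\,H_D\,,\\
\mathcal P(\vartheta)&=\sin\vartheta\,H_U+\cos\vartheta\,H_D\,,
\end{aligned}
\ee
so that $[\mathcal N,\mathcal P]=[H_U,H_D]$. If $\mathcal N$ had a double eigenvalue, this commutator would have a vanishing $2\times2$ block, and hence zero determinant. The eigenvalues of $\mathcal N(\vartheta)$ therefore never cross.

Label the eigenvectors $\ket+,\ket0,\ket-$ by decreasing eigenvalue. The function
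\be
F(\vartheta)=|\bra0\mathcal P\ket+|^2-|\bra0\mathcal P\ket-|^2
\ee
is then real analytic. Under $\vartheta\to\vartheta+\pi$ both $\mathcal N$ and $\mathcal P$ change sign, so $\ket+$ and $\ket-$ are exchanged and
\be
F(\vartheta+\pi)=-F(\vartheta)\,.
\ee
It follows that $F$ has a zero.

For any other data, take a sequence of such generic data converging to them. The angle $\vartheta$ and the frame range over a compact set, so a subsequence converges. In the limit $\mathcal N$ is still diagonal and $F$ still vanishes.

If $\cos\vartheta\ne0$ at the zero, the off-diagonal elements of $H_D$ are $\cos\vartheta$ times those of $\mathcal P$. Eq.~(\ref{master}) then holds with $\kappa=\tan\vartheta$. If $\cos\vartheta=0$, the same construction applies with $U$ and $D$ exchanged. This proves Result~2.

For the measured data the exchange is not needed. At $\vartheta=\pi/2$ the frame is the down mass basis. There the off-diagonal elements of $H_U/y_t$ have moduli $\simeq0.041$, $\simeq0.0086$ and $\lesssim0.0012$, so $F\ne0$ for every choice of $\ket0$. By analyticity the roots are also finite in number. The data thus fix the spurions up to a discrete ambiguity, now with $CP$ violation included. A smooth ansatz with fewer than ten parameters cannot cover a ten-dimensional set of observables, so the count in Result~2 is optimal.

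The signs can be chosen so that $\det(Y_UY_D)>0$. With $CP$ imposed on the Lagrangian, $\bar\theta$ then vanishes at tree level, as in \cite{MY,CK}. This is not a full solution of the strong $CP$ problem: the symmetries also allow the anti-Hermitian term $i[Y_5,Y_3]$, which Eq.~(\ref{ten}) omits.

\subsection{Nine-Parameter Scenario}

Now let the quintet couple only to the down sector:
\be
\begin{aligned}
Y_D&=Y_5+i\beta_dY_3+c_d\id\,,\\
Y_U&=i\beta_uY_3+\gamma Y_3^2+c_u\id\,.
\end{aligned}\label{nine}
\ee
This is $\kappa=0$, and the frame in Eq.~(\ref{master}) is the up mass basis. For the measured hierarchies $|(H_D)_{ct}|$ is about ten times larger than the other two off-diagonal elements. The only possibility is therefore $\ket0=\ket u$, and the necessary and sufficient condition for a solution is
\be
|(H_D)_{uc}|=|(H_D)_{ut}|\,. \label{equal}
\ee
The up-type masses do not enter. They are fitted by $\beta_u$, $\gamma$ and $c_u$ through Eq.~(\ref{explicitU}).

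The overall sign of $H_D$ is irrelevant in Eq.~(\ref{equal}), so set $\sigma_b=1$ and define
\be
x=\frac{\sigma_sy_s-\sigma_dy_d}{y_b-\sigma_dy_d}\,,\qquad T=\tan2\theta_{23}\cos\delta\,.
\ee

\medskip\noindent
\textbf{Result 3.} \emph{Quark data with the observed hierarchies are reproduced exactly by Eq.~(\ref{nine}) if and only if, for some $\sigma_s$ and $\sigma_d$,}
\be
s_{13}=\frac{|x|\,s_{12}c_{12}}{1-x\,s_{12}^2}\Big[\sqrt{1+T^2}+\textrm{sgn}(x)\,T\Big]. \label{sumrule}
\ee

To see this, write
\be
H_D=\sigma_dy_d\id+(y_b-\sigma_dy_d)\,R_{23}H'R_{23}^T\,,
\ee
where $R_{23}$ is the leftmost rotation in the standard parametrization. Then
\be
\begin{aligned}
H'_{12}&=x\,s_{12}c_{12}c_{13}\,,\\
H'_{13}&=s_{13}c_{13}(1-xs_{12}^2)\,e^{-i\delta}\,.
\end{aligned}
\ee
Eq.~(\ref{equal}) becomes
\be
|c_{23}H'_{12}+s_{23}H'_{13}|=|c_{23}H'_{13}-s_{23}H'_{12}|\,.
\ee
Put $H'_{13}=\rho\,e^{-i\delta}H'_{12}$, where $\rho$ is real and has the sign of $x$. Squaring gives $\rho^2-2T\rho-1=0$. The root with the sign of $x$ is Eq.~(\ref{sumrule}).

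\begin{table}[t]
\begin{tabular}{c|c|c}
$(\sigma_d,\sigma_s)$ & $x$ & $10^3\,s_{13}$\\
\hline
$(-,-)$ & $-0.01781$ & $3.77$\\
$(+,+)$ & $+0.01785$ & $4.06$\\
$(+,-)$ & $-0.01974$ & $4.17$\\
$(-,+)$ & $+0.01970$ & $4.48$\\
\hline
measured & & $3.70\pm0.08$
\end{tabular}
\caption{The sum rule (\ref{sumrule}) at the central values of Tab.~\ref{tab:data}.\label{tab:pred}}
\end{table}

The four sign choices are evaluated in Tab.~\ref{tab:pred}. For $\sigma_d=\sigma_s=-1$, adding the input errors in quadrature,
\be
|V_{ub}|=(3.77\pm0.06)\times10^{-3}\,.
\ee
This agrees with the measurement within one standard deviation. The other three choices are disfavored by more than three. We stress that the signs are selected by the data, and that this is a comparison with a value already known.

The agreement hardly depends on the scale at which Eq.~(\ref{nine}) is imposed. Since $x$ and $s_{13}$ run by the same factor, the main effect is through $T$. It amounts to about half a percent between $M_Z$ and $10^{16}$~GeV.

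The spurions follow from Eq.~(\ref{explicit}) with $\ket+=\ket t$ and $\ket-=\ket c$. In units of $y_b$,
\be
\begin{gathered}
h\simeq0.491\,,\quad\beta_d\simeq0.507\,,\quad h_0\simeq-0.0018\,,\\
g\simeq0.0038\,,\qquad w\simeq-0.018-0.039\,i\,.
\end{gathered}
\ee

At leading order Eq.~(\ref{sumrule}) reads $|V_{ub}|\approx|V_{us}|\,y_s/y_b$. This rough relation is not new. It appears as an order-of-magnitude estimate in \cite{BH2}, and it follows from the empirical texture of Ferrandis \cite{ferrandis}, whose $12$ and $13$ entries are equal. It gives $4.2\times10^{-3}$, which is too large. Here the equality of moduli is an exact consequence of the reality of $Y_5$, and it is the exact form (\ref{sumrule}) that matches the data.

\subsection{Flavorspin and Minimal Flavor Violation}

In the nine-parameter scenario $Y_3$ is a polynomial in $Y_U$. Any operator coefficient $C=c_5Y_5+f(Y_3)$ can therefore be written as $c_5Y_D+\tilde f(Y_U)$. In the down mass basis its off-diagonal elements are
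\be
C_{ij}=f_t\,V_{ti}^*V_{tj}+f_c\,V_{ci}^*V_{cj}\,,
\ee
with two constants $f_t$ and $f_c$. The first term has the leading structure of Minimal Flavor Violation \cite{MFV}. Nothing in Flavorspin makes $f_c$ small, so our results do not by themselves lower the scale of new flavor physics.

\section{Conclusion}

Flavorspin with Yukawa matrices linear in the spurions does not describe the quark sector. With one quadratic term it describes every possible quark sector, using the least possible number of parameters. This realizes the goal of \cite{BH1}, to trade the observables for spurions, exactly and with $CP$ violation included.

In these variables the measured values have a simple property: they are compatible with $\kappa=0$. A sharper determination of $|V_{ub}|$ and of $y_s/y_b$ will test this through Eq.~(\ref{sumrule}). We have not explained the mass hierarchies, and we have not derived the truncation (\ref{nine}) from a renormalizable theory. Those are the natural next steps.

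\appendix

\section{Proof of Result 1}

Assume that Eqs.~(\ref{linear}) and (\ref{box}) both hold. Let $U=Y_U/y_t$ and $D=Y_D/y_b$, and let $M$ denote either one, with singular value decomposition
\be
M=l_3r_3^\dagger+\eps\,l_2r_2^\dagger+\mu\eps\,l_1r_1^\dagger\,.
\ee
The $l_i$ are the states $u,c,t$ or $d,s,b$, with $V_{ij}=\ip ij$. By Eq.~(\ref{box}), $\eps_D\le0.48v\le0.024$ and $\eps_U\le0.1008v\le0.00504$. Unitarity gives
\be
\begin{gathered}
|V_{cd}|\le0.228\,,\qquad 0.9766v\le|V_{ts}|\le0.986v\,,\\
v\le\angle(t,b)\le1.006v\le0.0503\,.
\end{gathered}
\ee
Angles are between complex lines. All constants below are rounded in the unfavorable direction.

\subsection{Basis}

The symmetric part $U_S$ of $U$ is diagonal in a real eigenbasis of $Y_5$. Let $e_3$ be an eigenvector on which its eigenvalue has the largest modulus. Let $e_1$ be a real unit vector orthogonal to $e_3$ and $Y_3e_3$, and let $e_2$ complete the basis. Both matrices then have the form
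\be
M=\begin{pmatrix}M_{11}&M_{12}&0\\M_{21}&M_{22}&M_{23}\\0&-M_{23}&M_{33}\end{pmatrix}. \label{form}
\ee
Define $N$ and $\psi$ by $|M_{33}|=N\cos\psi$ and $|M_{23}|=N\sin\psi$. Let $\varphi=\angle(e_3,l_3)$ and $\varphi'=\angle(e_3,r_3)$. The third row and the third column both have norm $N$, so
\be
\cos^2\varphi\le N^2\le\cos^2\varphi+\eps^2\sin^2\varphi\,, \label{N}
\ee
and the same holds for $\varphi'$. The decomposition of $M$ also gives
\be
\big||M_{33}|-\cos\varphi\cos\varphi'\big|\le\eps\sin\varphi\sin\varphi'\,. \label{M33}
\ee

For $U$ we have $\textrm{Re}\,(l_3^\dagger U^Tr_3)\ge|l_3^Tr_3|^2-\eps_U$. Hence $|U_{33}|=\|U_S\|\ge(1-\eps_U)/2$. Eqs.~(\ref{N}, \ref{M33}) then give $N_U^2\ge0.4924$, and
\be
\varphi_U\le0.795\,,\qquad|\varphi_D-\varphi_U|\le1.006v\,.
\ee
In this range Eq.~(\ref{N}) implies $\tan\varphi'\le1.001\tan\varphi$. It also shows that $N$ exceeds $\cos\varphi$ and $\cos\varphi'$ by a factor of at most $1.0004$.

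We will cover the range of $\varphi_U$ by intervals. On an interval with upper end $\bar\varphi$, set
\be
\tau_U=1.001\tan\bar\varphi\,,\quad\tau_D=1.001\tan(\bar\varphi+0.0503)\,.
\ee
These bound both $\tan\varphi$ and $\tan\varphi'$ in each sector.

\subsection{Third columns}

The column $Me_3$ is proportional to
\be
P=l_3+\eps(z_2l_2+\mu z_1l_1)\,, \label{P}
\ee
where $|z_1|^2+|z_2|^2=\tan^2\varphi'\le\tau^2$. Thus $\angle(P,l_3)$ and $|\psi-\varphi|$ are at most $\eps\tan\varphi'$. Define
\be
\omega=\sin\angle(P_U,P_D)=\frac{|U_{23}D_{33}-D_{23}U_{33}|}{N_UN_D}\,.
\ee
The triangle inequality gives
\be
\omega/v\le1.006+0.48\tau_D+0.101\tau_U\,. \label{omega}
\ee

The vector $e_1$ is orthogonal to $P_U$ and $P_D$. It is therefore orthogonal to $G=P_U-\ip b{P_U}P_D$, which has no $b$ component. It follows that $|\ip{e_1}s|/|\ip{e_1}d|=|\ip dG|/|\ip sG|$, and we bound the right side with Eq.~(\ref{P}). The $b$ component of $e_1$ is fixed by $e_1\perp P_D$, and it increases the resulting bound by a factor of at most $1.0004$. We obtain
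\be
\tan\angle(e_1,d)\le\xi\equiv\frac{0.216+0.023\tau_U+0.027\tau_D}{0.976-0.101\tau_U-0.48\tau_D}\,. \label{xi}
\ee

Orthogonality of $e_1$ to the third column and row also gives $|\ip{e_1}{l_3}|,|\ip{e_1}{r_3}|\le\eps\tau$. Hence $|M_{11}|\le\eps(1+\eps\tau^2)$. With Eq.~(\ref{M33}),
\be
|M_{11}/M_{33}|\le1.07\,\eps\,(1+\tau^2)\,.
\ee
In particular $U_{11}\ne U_{33}$, so $a_U\neq0$. The symmetric parts then satisfy $D_S=\alpha U_S+r\id$ for some $\alpha$ and $r$. Writing $q=D_{33}/U_{33}$,
\be
\begin{gathered}
\alpha=\frac{D_{33}-D_{11}}{U_{33}-U_{11}}=q\,(1+\zeta)\,,\\
|\zeta|\le1.31\,\eps_D(1+\tau_D^2)\,.
\end{gathered}\label{zeta}
\ee

\subsection{Adjugates}

Let $K=\textrm{adj}(M)/\eps$. Up to a phase,
\be
K=r_1l_1^\dagger+\mu\,r_2l_2^\dagger+\mu\eps\,r_3l_3^\dagger\,. \label{K}
\ee
From Eq.~(\ref{form}), the first two rows of $\eps K$ are
\be
\begin{gathered}
(M_{22}M_{33}+M_{23}^2,\ -M_{12}M_{33},\ M_{12}M_{23})\,,\\
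(-M_{21}M_{33},\ M_{11}M_{33},\ -M_{11}M_{23})\,,
\end{gathered}\label{rows}
\ee
and $\eps K_{31}=-M_{21}M_{23}$. Put
\be
A_{ij}=N_D|D_{ij}|/\eps_D\,,\qquad B_{ij}=N_U|U_{ij}|/\eps_U\,.
\ee
Since $B_{12}$ and $B_{21}$ are norms of disjoint parts of $K_U$, we have $B_{21}\le1$ and $B_{12}^2+B_{21}^2\le1.00001$.

Apply the first two rows of $K_U$ to the unit vector along $P_D$. By Eq.~(\ref{rows}), the results have moduli $\omega B_{12}$ and $\omega B_{11}$. Eqs.~(\ref{P}, \ref{K}) give
\be
\begin{aligned}
\omega\sqrt{B_{11}^2+B_{12}^2}&\le|\ip u{P_D}|+0.005\,v\\
&\le(0.105+0.113\tau_D)\,v\,.
\end{aligned}\label{Bbound}
\ee

Similarly, apply the first row of $K_D$ to the unit vector along $P_U$. The result has modulus $\omega A_{12}$. Let $\nu$ be the sine of the angle between $e_1$ and the vector $r_1$ of $D$. We use
\be
\begin{gathered}
|\ip d{P_U}|\ge(0.195-0.023\tau_U)v\,,\\
|\ip s{P_U}|\le1.089v\,,\qquad\|P_U\|\le1.00002\,.
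\end{gathered}
\ee
Eq.~(\ref{K}) then gives
\be
\frac{\omega A_{12}}{v}\ge L\equiv\sqrt{1-\nu^2}\,(0.194-0.023\tau_U)-0.066\,\nu\,. \label{L}
\ee
Finally, the part of $K_De_1$ orthogonal to $e_1$ has norm $A_{21}$. Eqs.~(\ref{xi}, \ref{K}) therefore imply
\be
\nu\le A_{21}\sqrt{1+\xi^2}+0.055\,\xi\,. \label{nu}
\ee

\subsection{The case $\varphi_U\ge1.3v$}

\begin{table*}[t]
\begin{tabular}{c|c|c|c|c|c|c|c|c||c|c}
$\varphi_U$ & $\tau_U$ & $\tau_D$ & $\omega/v$ & $S$ & $\eta$ & $R$ & $\xi$ & $\nu$ & $L$ & right side of Eq.~(\ref{final})\\
\hline
$[1.3v,\,0.12]$ & 0.121 & 0.173 & 1.102 & $2.54v$ & 0.451 & 0.216 & 0.254 & 0.353 & 0.155 & 0.147\\
$[0.12,\,0.33]$ & 0.343 & 0.401 & 1.234 & 0.234 & 0.282 & 0.224 & 0.314 & 0.326 & 0.154 & 0.122\\
$[0.33,\,0.6]$ & 0.685 & 0.762 & 1.441 & 0.593 & 0.147 & 0.238 & 0.467 & 0.330 & 0.146 & 0.103\\
$[0.6,\,0.795]$ & 1.021 & 1.129 & 1.652 & 0.874 & 0.131 & 0.255 & 0.816 & 0.420 & 0.127 & 0.123
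\end{tabular}
\caption{Bounds valid throughout each interval of $\varphi_U$ (in radians). The entries for $S$ and $L$ are lower bounds, and all others are upper bounds. Each column follows from the preceding ones and the formulas in the text.\label{tab:bounds}}
\end{table*}

Here $\sin\psi_U\ge0.994\sin\varphi_U>0$, so $U_{23}\ne0$. The antisymmetric part of $D$ is then $\beta=D_{23}/U_{23}$ times that of $U$. Hence
\be
D_{12}=\tfrac12(\alpha+\beta)U_{12}+\tfrac12(\alpha-\beta)U_{21}\,,
\ee
and likewise with $1\leftrightarrow2$. By the definition of $\omega$, we have $|\beta/q-1|=2\omega/S$, where $S=2\sin\psi_U\cos\psi_D$. Therefore
\be
\begin{aligned}
A_{12}&\le R\,[(1+\eta)B_{12}+\eta B_{21}]\,,\\
A_{21}&\le R\,[(1+\eta)B_{21}+\eta B_{12}]\,,
\end{aligned}\label{AB}
\ee
with
\be
\eta=\frac\omega S+\frac{|\zeta|}2\,,\qquad R=\frac{\eps_UN_D}{\eps_DN_U}\,|q|\,.
\ee

Eqs.~(\ref{N}, \ref{M33}) and $\cos\varphi_D\le(1+0.0503\tau_U)\cos\varphi_U$ give
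\be
1.0001R\le0.211\,(1+0.0503\tau_U)^3(1+0.03\tau_D^2)\,.
\ee
With this value used for $R$, the second line of Eq.~(\ref{AB}) yields $A_{21}\le R\sqrt{(1+\eta)^2+\eta^2}$, which we insert in Eq.~(\ref{nu}). For $S$ we use
\be
S\ge1.988\,\sin\varphi_U\cos(\varphi_U+0.0503+0.024\tau_D)\,.
\ee
The right side is concave in $\varphi_U$, so its minimum on an interval is at an endpoint.

Combining Eqs.~(\ref{Bbound}, \ref{L}) with the first line of Eq.~(\ref{AB}), we need
\be
L\le R\,\big[(1+\eta)(0.105+0.113\tau_D)+\eta\,\omega/v\big]\,. \label{final}
\ee
Tab.~\ref{tab:bounds} evaluates both sides on four intervals that cover $[1.3v,0.795]$. The inequality fails on each of them.

\subsection{The case $\varphi_U\le1.3v$}

Now we may take $\tau_U=0.066$ and $\tau_D=0.116$. Eqs.~(\ref{P}, \ref{xi}) and the triangle inequality give
\be
\begin{gathered}
0.937v\le\omega\le1.069v\,,\qquad\xi\le0.242\,,\\
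\psi_U\le1.307v\,,\qquad\psi_D\le2.362v\,.
\end{gathered}
\ee
In each sector define the two-component vectors
\be
k=(K_{11},K_{21})\,,\qquad k'=(-K_{22},K_{12})\,.
\ee
From $D_S=\alpha U_S+r\id$ and Eq.~(\ref{rows}) we obtain the identity
\be
(k+k')_D-\lambda\,(k+k')_U=(\Delta,0)\,, \label{identity}
\ee
where
\be
\begin{aligned}
\lambda&=(1+\zeta)\,q^2\,\eps_U/\eps_D\,,\\
\eps_D\Delta&=D_{23}^2-(1+\zeta)\,q^2\,U_{23}^2\,.
\end{aligned}
\ee

Factorizing $D_{23}^2-q^2U_{23}^2$ and using $v^2/\eps_D\le0.05/0.43$,
\be
|\Delta|\le\frac{\omega(\psi_U+\psi_D)}{\eps_D\cos^2\psi_U}+\frac{|\zeta|}{\eps_D}\tan^2\psi_U\le0.464\,. \label{upper}
\ee

On the other hand, Eq.~(\ref{xi}) gives $\|K_De_1\|^2\ge1/(1+\xi^2)$. The squared Frobenius norm of $K_D$ is $1+\mu_D^2(1+\eps_D^2)$. Hence
\be
\begin{aligned}
\|k_D\|&\ge\frac{\cos\psi_D}{\sqrt{1+\xi^2}}\ge0.965\,,\\
\|k'_D\|&\le\Big[\frac{\xi^2}{1+\xi^2}+\mu_D^2(1+\eps_D^2)\Big]^{1/2}\le0.242\,.
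\end{aligned}
\ee
In the up sector $\|k_U\|\le1$, and Eq.~(\ref{Bbound}) gives $\|k'_U\|\le0.127$. From $|D_{33}|\le1$ and $|U_{33}|\ge0.9956$ we also have $|\lambda|\le0.219$. Eq.~(\ref{identity}) then requires
\be
|\Delta|\ge0.965-0.242-0.219\times1.127>0.476\,.
\ee
This contradicts Eq.~(\ref{upper}) and completes the proof.

\begin{thebibliography}{99}

\bibitem{yanagida} T.~Maehara and T.~Yanagida, Prog.\ Theor.\ Phys.\ {\bf 60}, 822 (1978).

\bibitem{wilczekzee} F.~Wilczek and A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 42}, 421 (1979).

\bibitem{reig} M.~Reig, J.~W.~F.~Valle and F.~Wilczek, ``$SO(3)$ family symmetry and axions,'' arXiv:1805.08048.

\bibitem{BH1} J.~M.~Berryman and D.~Hern\'andez, ``Flavorspin,'' arXiv:1502.04140.

\bibitem{BH2} J.~M.~Berryman and D.~Hern\'andez, ``Standard model flavor from an $SU(2)$ symmetry,'' Phys.\ Rev.\ D {\bf 95}, 115007 (2017), arXiv:1611.07033.

\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, ``Updated running quark and lepton parameters at various scales,'' arXiv:2510.01312.

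\bibitem{OP} M.~Olechowski and S.~Pokorski, Phys.\ Lett.\ B {\bf 257}, 388 (1991).

\bibitem{LKG} L.~Lavoura, H.~K\"uhb\"ock and W.~Grimus, ``Charged-fermion masses in $SO(10)$: analysis with scalars in $10\oplus120$,'' hep-ph/0603259.

\bibitem{CK} D.~Chang and W.-Y.~Keung, ``A new class of solutions to the strong $CP$ problem with a small two-loop $\theta$,'' hep-ph/0312139.

\bibitem{jarlskog} C.~Jarlskog, Phys.\ Rev.\ Lett.\ {\bf 55}, 1039 (1985).

\bibitem{MY} A.~Masiero and T.~Yanagida, ``Real $CP$ violation,'' hep-ph/9812225.

\bibitem{ferrandis} J.~Ferrandis, ``Empirical formulas for the fermion spectra and Yukawa matrices,'' hep-ph/0406004.

\bibitem{MFV} G.~D'Ambrosio, G.~F.~Giudice, G.~Isidori and A.~Strumia, Nucl.\ Phys.\ B {\bf 645}, 155 (2002).

\end{thebibliography}

\end{document}
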